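\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\veps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{\bf Can uniform lattice trees be grown leaf by leaf?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
Let $T_n$ be a uniform subtree with $n$ vertices of a transitive graph, containing a fixed root. Lyons, Peled and Schramm~\cite{LPS08} asked whether $T_{n+1}$ always stochastically dominates $T_n$, as Luczak and Winkler had proved for subtrees of the $d$-ary tree. We show that the answer is no, even if trees are only compared up to isomorphism. For lattice trees on a sufficiently spread-out $\Z^9$, domination fails for infinitely many $n$. It also fails on every large nearest-neighbour torus of dimension at least two. On the product of any nontrivial transitive graph with a large clique, there are sizes $n<n'$ such that no coupling embeds $T_n$ in $T_{n'}$ with more than a small probability. Finally, we give a negative answer to a companion question about the largest components of $\cG(n,M)$.
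\end{abstract}

\section{Introduction}

Some random trees, such as recursive trees and binary search trees, are defined by a rule for adding one leaf at a time. Uniform random trees are defined separately for each size, and it is not clear that such a rule exists for them. Luczak and Winkler~\cite{LW04} proved that it does for uniform rooted subtrees of the infinite $d$-ary tree, and called such a rule a \emph{building scheme}. Their theorem has been applied to planar maps~\cite{Add14,CS20}, to parking~\cite{GP19} and to the Erd\H{o}s--R\'enyi giant component~\cite{LPS08}. Fleurat~\cite{Fle24} extended it to conditioned Galton--Watson trees with a log-concave offspring law, while Janson~\cite{Jan06} had found offspring laws for which it fails.

This paper is concerned with uniform subtrees of graphs that have cycles; see~\cite{FM23} for a survey. Let $G$ be a connected, locally finite, vertex-transitive simple graph with a root $o$. A \emph{subtree} of $G$ is a finite subgraph that is a tree. Let $T_n$ be uniform among the subtrees that have $n$ vertices and contain $o$. When $G$ is a lattice, $T_n$ is the \emph{lattice tree} model of branched polymers. Lyons, Peled and Schramm~\cite[Section 6, Problem 4]{LPS08} asked:
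\begin{center}
\emph{Is $T_n\preceq T_{n+1}$ for every transitive graph and every $n$?}
\end{center}
Here $T\preceq T'$ means that the two random trees can be coupled so that, almost surely, $T$ is isomorphic to a subtree of $T'$ by a map sending root to root. This is weaker than inclusion as subgraphs of $G$, so the counterexamples below also rule out inclusion. To our knowledge the question had remained open. Janson's examples are weighted trees and do not bear on it.

\paragraph{Lattice trees in dimension nine.}
The \emph{spread-out lattice} of range $L$ is the graph on $\Z^d$ in which $x$ and $y$ are adjacent when $0<\|x-y\|_\infty\leq L$. For $d>8$ and large $L$, its lattice trees have the same counting exponent as subtrees of the $d$-ary tree~\cite{HS92}, so this is a natural place to expect a positive answer. Our main result says otherwise. A property of rooted trees is called \emph{increasing} if it is invariant under rooted isomorphism and preserved by the addition of a leaf.

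\begin{thm}\label{thm:nine}
Let $G$ be the spread-out lattice on $\Z^9$, with $L$ sufficiently large. There is a constant $C$ such that, for every large $N$, one can find sizes $N\leq n<n'\leq CN$ and an increasing property $A$ with $\pr(T_n\in A)>0$ and
\[
\pr(T_{n'}\in A)\leq C N^{-1/36}\,\pr(T_n\in A).
\]
In particular, $T_n\not\preceq T_{n+1}$ for infinitely many $n$.
\end{thm}

The property $A$ forces the tree to fill a large ball of $G$. The rest of the tree must then hang from the surface of that ball, and we show that, under the critical weights, this part is typically much smaller than the ball itself. The proof is given in Section~\ref{sec:nine}. It uses two known estimates, due to Hara and Slade~\cite{HS92} and to Liu and Slade~\cite{LS24}.

\paragraph{Tori.}
On a finite graph with $N$ vertices, a building scheme would end at the uniform spanning tree $T_N$. With periodic boundary conditions we can treat nearest-neighbour lattice trees in every dimension $d\geq2$.

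\begin{thm}\label{thm:torus}
Let $d\geq2$ and let $G$ be the nearest-neighbour torus $(\Z/\ell\Z)^d$, with $N=\ell^d$ vertices. For all large $\ell$ we have $T_{N-1}\not\preceq T_N$.
\end{thm}

The main tool is a restriction on where the new leaf can appear. In \emph{any} coupling that realises $T_n\preceq T_{n+1}$, it lies within a fixed distance of the root with probability $O(n^{-2})$ (Proposition~\ref{prop:rigid}).

\paragraph{Failure with high probability.}
The two results above rely on events of small probability, and so leave room for an approximate building scheme. In general there is no such scheme either. Write $G_0\,\square\,K_m$ for the Cartesian product of $G_0$ with the complete graph on $m$ vertices.

\begin{thm}\label{thm:product}
Let $G_0$ be a finite or infinite transitive graph with at least one edge, let $\veps>0$, and let $G=G_0\,\square\,K_m$. For all large $m$ there are sizes $n<n'\leq(1+\veps)n$ such that, in every coupling of $T_n$ and $T_{n'}$,
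\[
\pr\big(T_n\text{ is isomorphic to a subtree of }T_{n'}\big)\leq\veps,
\]
even when the roots are ignored.
\end{thm}

\paragraph{Largest components of the random graph.}
Let $\cG(n,M)$ be the uniform graph with $n$ labelled vertices and $M$ edges, and let $\cG^*(n,M)$ be the union of its components having the maximal number of edges. Choose a uniform vertex of $\cG^*(n,M)$ as the root, and compare the components of the roots by $\preceq$, with subgraphs in place of subtrees. Problem 1 of~\cite[Section 6]{LPS08} asks whether $\cG^*(n,M)\preceq\cG^*(n,M+1)$ always holds.

\begin{thm}\label{thm:gnm}
For every large $n$ there is an $M$ such that $\cG^*(n,M)\not\preceq\cG^*(n,M+1)$. The same is true if only one component with the maximal number of edges, chosen uniformly, is kept.
\end{thm}

We do not decide whether a building scheme exists on the infinite nearest-neighbour lattices. Section~\ref{sec:towards} records what our method gives there.

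\section{Two constraints on building schemes}\label{sec:constraints}

In this section we fix notation and prove two statements about general transitive graphs. We write $D$ for the degree of $G$, $B_r$ and $S_r$ for the ball and the sphere of radius $r$ around $o$ in the graph distance, and $V_r=|B_r|$. The number of vertices of a tree $T$ is $|T|$. We let $\sT_n$ be the set of subtrees with $n$ vertices containing $o$, and set $t_n=|\sT_n|$.

\subsection{Trees that fill a ball}

\begin{defn}
A rooted tree is \emph{$r$-full} if at least $V_r$ of its vertices are within distance $r$ of the root, distances being measured in the tree. We denote this property by $A_r$.
\end{defn}

The property $A_r$ is increasing. In a subtree $T\ni o$ of $G$, the vertices within tree distance $r$ of $o$ form a subtree contained in $B_r$. Hence $T$ is $r$-full if and only if its edges with both ends in $B_r$ form a spanning tree of $B_r$ of height at most $r$. Let $\sigma_r\geq1$ be the number of such spanning trees.

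\begin{defn}
An \emph{$r$-branch} is a subtree of $G$ with at least two vertices that has exactly one vertex in $B_r$, this vertex being one of its leaves. Its \emph{mass} is its number of vertices outside $B_r$.
\end{defn}

Let $b_r(j)$ be the number of $r$-branches of mass $j$. Let $f_r(k)$ be the number of sets of $r$-branches that are pairwise disjoint outside $B_r$ and have total mass $k$, so that $f_r(0)=1$. In an $r$-full subtree, each component of the part outside $B_r$ is joined to $B_r$ by exactly one edge. Conversely, any such set of branches can be added to any of the $\sigma_r$ spanning trees. Therefore
\begin{equation}\label{eq:full}
\pr(T_{V_r+k}\in A_r)=\frac{\sigma_r f_r(k)}{t_{V_r+k}}.
\end{equation}

\begin{prop}\label{prop:full}
Suppose that $G$ is infinite. Fix $\lambda>0$ and set
\[
\tau_n=t_n\lambda^{-n},\qquad w_r=\sum_{j=1}^{V_r}j\,b_r(j)\lambda^{-j}.
\]
For every $r\geq1$ there is an $n\in[V_r,2V_r)$ such that $\pr(T_n\in A_r)>0$ and
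\[
\pr(T_{2V_r}\in A_r)\leq\frac{w_r}{V_r}\cdot\frac{\tau_n}{\tau_{2V_r}}\cdot\pr(T_n\in A_r).
\]
\end{prop}

\begin{proof}
Take a set of branches of total mass $k$, mark one of its $k$ vertices outside $B_r$, and separate the marked branch from the others. This operation is injective, so
\[
k f_r(k)\leq\sum_{j=1}^k j\,b_r(j)f_r(k-j).
\]
Put $F(k)=f_r(k)\lambda^{-k}$ and let $k_*$ maximise $F$ on $\{0,\dots,V_r-1\}$. Then $F(k_*)\geq1$, and the inequality at $k=V_r$ gives $V_rF(V_r)\leq w_rF(k_*)$. By \eqref{eq:full} we have $\pr(T_{V_r+k}\in A_r)=\sigma_r\lambda^{-V_r}F(k)/\tau_{V_r+k}$. The claim follows with $n=V_r+k_*$.
\end{proof}

\subsection{The new leaf avoids the root}

Suppose that $G$ is finite, and let $\varphi$ be a function of rooted trees that is invariant under isomorphism. Then
\begin{equation}\label{eq:reroot}
\E[\varphi(T_n,o)]=\E\Big[\frac1n\sum_{v\in T_n}\varphi(T_n,v)\Big].
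\end{equation}
Indeed, by transitivity, each side multiplied by $t_n|G|$ equals the sum of $\varphi(T,v)$ over all subtrees $T$ with $n$ vertices and all $v\in T$. This is an elementary case of the mass transport principle~\cite[Chapter 8]{LP16}. It also holds on Cayley graphs, by translating $v$ to $o$. In particular, Theorems~\ref{thm:nine} and~\ref{thm:torus} are unchanged if the trees are rerooted at uniform vertices.

If a coupling realises $T_n\preceq T_{n+1}$, then $T_{n+1}$ consists of a copy of $T_n$ and one new leaf.

\begin{prop}\label{prop:rigid}
Let $G$ be finite and suppose that $T_n\preceq T_{n+1}$. In any coupling that realises this, the height $H$ of the new leaf satisfies, for every $r\geq1$,
\[
\pr(H\leq r)\leq\frac{2}{n(n+1)}\prod_{j=2}^r(1+D^j).
\]
The same bound therefore holds for $|\pr(T_{n+1}\in A_r)-\pr(T_n\in A_r)|$.
\end{prop}

\begin{proof}
Let $Z_j(T,v)$ be the number of vertices at distance $j$ from $v$ in $T$. Then
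\[
\pr(H=j)=\E[Z_j(T_{n+1},o)]-\E[Z_j(T_n,o)].
\]
By \eqref{eq:reroot} we have $\E[Z_1(T_n,o)]=2-2/n$, so $\pr(H=1)=2/(n(n+1))$.

For $j\geq2$, let $Y_j(T,v)$ be the number of oriented paths $(v_0,\dots,v_j)$ in $T$ with $v_1=v$. Both $\sum_vZ_j(T,v)$ and $\sum_vY_j(T,v)$ count all the oriented paths of length $j$. By \eqref{eq:reroot} we may thus replace $Z_j$ by $Y_j$ in the formula for $\pr(H=j)$. Now $0\leq Y_j\leq D^j$, and $Y_j(T,v)$ depends only on the ball of radius $j-1$ around $v$ in $T$. Hence
\[
\pr(H=j)\leq D^j\,\pr(H\leq j-1),
\]
and the bound follows by induction. Finally, if $H>r$ then the two trees are either both $r$-full or both not.
\end{proof}

\section{Lattice trees in dimension nine}\label{sec:nine}

In this section we prove Theorem~\ref{thm:nine}. In view of Proposition~\ref{prop:full}, the task is to find radii for which $w_r$ is much smaller than $V_r$. Throughout, $G$ is the spread-out lattice on $\Z^9$ and $o=0$, so that $V_r=(2Lr+1)^9$. The positive constants $c$ and $C$ may depend on $L$ and change from line to line.

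\subsection{Known estimates}

The first statement below is~\cite[Theorem 1.1]{HS92}, and the second combines~\cite[Theorems 1.1 and 1.2]{LS24}. We have rewritten them for trees that contain the origin and are weighted by their number of vertices.

\begin{thm}[Hara, Slade; Liu, Slade]
Consider the spread-out lattice on $\Z^d$, with $d>8$ and $L$ sufficiently large. Let $\lambda=\lim t_n^{1/n}$ and $\tau_n=t_n\lambda^{-n}$. Then
\begin{equation}\label{eq:HS}
c\,n^{-3/2}\leq\tau_n\leq C n^{-3/2}\qquad(n\geq1).
\end{equation}
Moreover, for all $z<1/\lambda$ close enough to $1/\lambda$ and all $x\neq0$,
\begin{equation}\label{eq:LS}
\sum_{T\ni0,x}z^{|T|}\leq C\exp\big(-c(1-\lambda z)^{1/4}|x|\big),
\end{equation}
where the sum is over subtrees and $|x|$ is the Euclidean norm.
\end{thm}

From now on $\lambda$ has this value, and the \emph{weight} of a subtree $T$ is $\lambda^{-|T|}$. By \eqref{eq:HS}, the total weight $g=\sum_n\tau_n$ of the subtrees containing a given vertex is finite.

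\subsection{Covering a tree by balls}

Let $R$ be a large integer and put
\[
s=R^{15/4},\qquad Q=V_{2R}+1\leq CR^9.
\]
Call a subtree $T$ \emph{good} if its vertices can be covered by at most $2|T|/s+2$ balls of $G$ of radius $R$, and \emph{bad} otherwise. These notions are invariant under translation.

\begin{lem}\label{lem:bad}
The bad subtrees that contain $0$ and have at most $Q$ vertices have total weight at most $C\exp(-cR^{1/16})$.
\end{lem}

\begin{proof}
Let $W$ be the total weight of the subtrees $U\ni0$ that have fewer than $s$ vertices and are not contained in $B_{R-1}$. Such a tree contains a vertex $x\in B_{\lfloor s\rfloor}$ with $|x|\geq R$. With $z=(1-1/s)/\lambda$, it also satisfies $\lambda^{-|U|}\leq(1-1/s)^{-s}z^{|U|}\leq4z^{|U|}$. Summing \eqref{eq:LS} over $x$, we get
\begin{equation}\label{eq:W}
W\leq Cs^9\exp(-cRs^{-1/4})=Cs^9\exp(-cR^{1/16}).
\end{equation}

Now let $T$ be bad. Lemma~\ref{lem:cut} provides a nonempty set $X$ of at most $2|T|/s+2$ vertices such that each component of $T-X$ has fewer than $s$ vertices and is joined to $X$ by one or two edges. If every component had diameter at most $R-1$ for the distance of $G$, then the balls of radius $R$ centred on $X$ would cover $T$. So some component $U$ contains two vertices at distance at least $R$. Translate $T$ so that one of them is $0$. The translate consists of a tree counted by $W$ and at most two further trees, each attached to it by a single edge.

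There are at most $sD$ choices for each attaching edge, and the possible trees at its other end have total weight at most $g$. The translation classes of bad trees therefore have total weight at most $W(1+sDg)^2$. A class of trees with at most $Q$ vertices has at most $Q$ members containing $0$. The weight in the statement is thus at most $QW(1+sDg)^2$. We conclude by \eqref{eq:W}, absorbing the powers of $R$ in the exponential.
\end{proof}

\subsection{Averaging over the radius}

Branches touch a ball without entering it, a constraint that is hard to exploit for a single radius. However, a given tree can be a branch for at most one radius, so that averaging over the radius gains a factor $1/R$.

\begin{prop}\label{prop:radius}
For every large $R$ there is an $r\in[R,2R]$ such that $w_r\leq CR^{-1/4}V_r$.
\end{prop}

\begin{proof}
The vertex of an $r$-branch that lies in $B_r$ has a neighbour outside $B_r$. Hence the distance from $0$ to the branch is exactly $r$, and branches for different radii are different subtrees. For $r\leq2R$, the branches counted in $w_r$ meet $B_{2R}$ and have at most $Q$ vertices. It follows that
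\[
\sum_{r=R}^{2R}w_r\leq\lambda\sum_{\substack{T\cap B_{2R}\neq\emptyset\\|T|\leq Q}}|T|\,\lambda^{-|T|}
=\lambda\sum_{\substack{T\ni0\\|T|\leq Q}}|T+B_{2R}|\,\lambda^{-|T|},
\]
where $T+B_{2R}$ is the set of vertices within distance $2R$ of $T$. The equality holds because the translation class of $T$ has exactly $|T+B_{2R}|$ members meeting $B_{2R}$, and exactly $|T|$ members containing $0$.

For a bad tree we use $|T+B_{2R}|\leq QV_{2R}$. By Lemma~\ref{lem:bad}, these trees contribute $o(1)$. For a good tree we have $|T+B_{2R}|\leq(2|T|/s+2)V_{3R}$. By \eqref{eq:HS}, these trees contribute at most
\[
CR^9\sum_{k=1}^Q\Big(\frac ks+1\Big)k^{-3/2}\leq CR^9\Big(\frac{Q^{1/2}}{s}+1\Big)\leq CR^{9+3/4}.
\]
One of the $R+1$ radii therefore satisfies $w_r\leq CR^{9-1/4}$, and $V_r\geq R^9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nine}]
Let $R=\lceil N^{1/9}\rceil$ and take $r$ from Proposition~\ref{prop:radius}. Set $A=A_r$ and $n'=2V_r$, and take $n\in[V_r,2V_r)$ from Proposition~\ref{prop:full}. Then $N\leq n<n'\leq CN$, and $\tau_n/\tau_{n'}\leq C$ by \eqref{eq:HS}. Hence
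\[
\pr(T_{n'}\in A)\leq CR^{-1/4}\,\pr(T_n\in A)\leq CN^{-1/36}\,\pr(T_n\in A).
\]
For large $N$ there is thus an $i\in[n,n')$ with $\pr(T_{i+1}\in A)<\pr(T_i\in A)$. Since $A$ is increasing, $T_i\not\preceq T_{i+1}$.
\end{proof}

\section{Further counterexamples}

We now prove Theorems~\ref{thm:torus}, \ref{thm:product} and~\ref{thm:gnm}. The three proofs are independent of each other and of Section~\ref{sec:nine}.

\subsection{The last step on a torus}

We use a standard consequence of the theorem of Feder and Mihail~\cite{FM92} and of Strassen's theorem (see~\cite[Chapters 4 and 10]{LP16}). If $\Gamma'$ is obtained from a finite connected multigraph $\Gamma$ by identifying two vertices, then their uniform spanning trees can be coupled so that the edge set of the tree of $\Gamma'$ is contained in that of the tree of $\Gamma$. The two sets then differ by one edge.

In $\Z^d$ we have $V_r/|S_r|\to\infty$, and for fixed $r$ the numbers $V_r$ and $|S_r|$ are the same in every large torus. So Theorem~\ref{thm:torus} is a special case of the following.

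\begin{prop}
For all $D\geq3$ and $r\geq1$ there is an $N_0$ with the following property. If $G$ is a transitive graph of degree $D$ with $N\geq N_0$ vertices, and
\begin{equation}\label{eq:folner}
V_r-1\geq D^D(2|S_r|+1),
\end{equation}
then $T_{N-1}\not\preceq T_N$.
\end{prop}

\begin{proof}
We may assume that $N>V_r$. First note that for every subtree $U\ni o$,
\begin{equation}\label{eq:contain}
\pr(U\subset T_N)\geq D^{-(|U|-1)}.
\end{equation}
To see this, order the edges of $U$ outwards from $o$. Given that the earlier edges are present, the next one is present with probability equal to the effective resistance between its ends, in the graph where the earlier edges are contracted. This is at least $1/D$, because its new endpoint has degree $D$.

Let $\pi$ be the probability that $o$ is a leaf of $T_N$. A tree has at least as many leaves as vertices of degree at least three. Applying \eqref{eq:contain} to the star at $o$ and using transitivity, we get $\pi\geq D^{-D}$.

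Let $\Lambda_j$ be the number of leaves of $T_N$ outside $B_j$, so that $\E[\Lambda_j]=\pi(N-V_j)$. Every tree of $\sT_{N-1}$ arises in exactly $D$ ways by removing a leaf other than $o$ from a spanning tree. The result is $r$-full if and only if the spanning tree is $r$-full and the leaf lies outside $B_r$. Therefore
\begin{equation}\label{eq:last}
\pr(T_{N-1}\in A_r)=\pr(T_N\in A_r)\,\frac{\E[\Lambda_r\mid T_N\in A_r]}{\E[\Lambda_0]}.
\end{equation}

Let $\omega$ be the forest on $B_r$ formed by the edges of $T_N$ with both ends in $B_r$. Given $\omega$, the other edges of $T_N$ form a uniform spanning tree of the multigraph $G_\omega$ obtained by contracting $\omega$ and deleting the remaining edges inside $B_r$. The event $\{T_N\in A_r\}$ is determined by $\omega$. On this event, $G_\omega$ is the multigraph $G_*$ in which all of $B_r$ is a single vertex.

Every component of $\omega$ meets $S_r$, since $T_N$ is connected. So in all cases $G_*$ is obtained from $G_\omega$ by fewer than $|S_r|$ identifications, and their uniform spanning trees can be coupled to differ by fewer than $|S_r|$ edges. Each edge affects two degrees, whence
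\[
\E[\Lambda_r\mid T_N\in A_r]\leq\E[\Lambda_r]+2|S_r|=\E[\Lambda_0]-\pi(V_r-1)+2|S_r|\leq\E[\Lambda_0]-1,
\]
by \eqref{eq:folner}. Combining this with \eqref{eq:last}, \eqref{eq:contain} and $\E[\Lambda_0]\leq N$, we obtain
\[
\pr(T_N\in A_r)-\pr(T_{N-1}\in A_r)\geq\frac{\pr(T_N\in A_r)}{N}\geq\frac{D^{-V_r}}{N}.
\]
If $T_{N-1}\preceq T_N$, Proposition~\ref{prop:rigid} bounds the left-hand side by $C(D,r)N^{-2}$. Since $V_r\leq D^{r+1}$, this is impossible once $N$ is large in terms of $D$ and $r$.
\end{proof}

\subsection{Products with a large clique}

Here the mechanism is a sharp transition at size $\sqrt{3m\log m}$. Just below this size the tree stays in one copy of $K_m$. Just above it, the tree is split almost evenly between two copies.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Fix $a\in[2.9,3.1]$ and let $n=\lfloor\sqrt{am\log m}\rfloor$, with $m\to\infty$. Let $\cC_n$ be a uniform tree on $\{1,\dots,n\}$, rooted at $1$. Map it into $G$ by sending $1$ to $o$ and each other vertex, independently, to a uniform neighbour of the image of its parent. Let $I$ be the event that this map is injective. All pairs of a tree and a map are equally likely, and each element of $\sT_n$ is the injective image of $(n-1)!$ pairs. So, given $I$, the image is distributed as $T_n$.

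\paragraph{Setup.}
Call an edge of $\cC_n$ \emph{crossing} if its image changes the $G_0$-coordinate. Edges are crossing independently with probability $\Delta/(m-1+\Delta)$, where $\Delta$ is the degree of $G_0$. Their number $J$ satisfies
\[
\pr(J=j)=m^{-j/2+o(1)}\quad(0\leq j\leq3),\qquad\pr(J\geq4)\leq m^{-2+o(1)}.
\]
The crossing edges cut $\cC_n$ into pieces. List these in uniformly random order, and write $x_0n,\dots,x_Jn$ for their sizes. Given the tree and its crossing edges, each piece is mapped into one copy of $K_m$. The pieces are mapped injectively independently of each other, a piece of size $k$ with probability
\[
\prod_{i=0}^{k-2}\Big(1-\frac{i}{m-1}\Big)=\exp\Big(-\frac{k^2}{2m}+o(1)\Big),
\]
uniformly in $k\leq n$. For $J\leq3$, the conditional probability of $I$ is thus at most
\begin{equation}\label{eq:inj}
m^{-\frac a2\sum_ix_i^2+o(1)}.
\end{equation}
For $J\leq1$ it is equal to \eqref{eq:inj}, because two pieces then lie in different copies of $K_m$.

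\paragraph{The dominant configurations.}
By \eqref{eq:inj},
\begin{equation}\label{eq:zero}
\pr(I,\,J=0)=m^{-a/2+o(1)}\geq m^{-1.55+o(1)}.
\end{equation}
Let $B$ be the number of pieces of size at least $n/100$, and let $1\leq j\leq3$. On the event $\{J=j,B=b\}$ we have $b\geq1$ and $\sum_ix_i^2\geq0.97^2/b$, so that $\frac a2\sum_ix_i^2\geq1.36/b$. Lemma~\ref{lem:pieces} gives $\pr(B=b\mid J=j)\leq Cn^{-(b-1)/2}$. Hence
\[
\pr(I,\,J=j,\,B=b)\leq m^{-\left(\frac j2+\frac{b-1}4+\frac{1.36}b\right)+o(1)}.
\]
The bracket equals $1.86$ for $(j,b)=(1,1)$, and is at least $1.93$ for $j\geq2$. Comparing with \eqref{eq:zero}, we see that given $I$, with probability tending to one, either $J=0$ or $(J,B)=(1,2)$.

When $J=1$ we have $x_0^2+x_1^2=\frac12+2(x_0-\frac12)^2$. By Lemma~\ref{lem:pieces} and \eqref{eq:inj}, for each fixed $y\in(0,\frac14]$,
\begin{align}
\pr\big(I,\,J=1,\,B=2,\,|x_0-\tfrac12|\geq y\big)&\leq m^{-(3+a)/4-ay^2+o(1)},\label{eq:up}\\
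\pr\big(I,\,J=1,\,|x_0-\tfrac12|\leq y\big)&\geq m^{-(3+a)/4-ay^2+o(1)},\label{eq:low}
\end{align}
and \eqref{eq:up} also holds for $y=0$.

\paragraph{Conclusion.}
Fix $\delta\in(0,\frac1{10}]$, and let $n$ and $n'$ correspond to $a=3-\delta$ and $a=3+\delta$. For large $m$ we have $n<n'\leq(1+\delta)n$.

For $a=3-\delta$ we have $a/2<(3+a)/4$, so \eqref{eq:zero} and \eqref{eq:up} give $\pr(J=0\mid I)\to1$. The conditional probability of $I\cap\{J=0\}$ given $\cC_n$ is constant. Hence the isomorphism classes of $T_n$ and $\cC_n$ are at total variation distance $o(1)$.

For $a=3+\delta$ we have $a/2>(3+a)/4$. Use \eqref{eq:low} with a sufficiently small $y<\delta$, and compare it with \eqref{eq:zero} and with \eqref{eq:up} at $y=\delta$. We find that, with probability tending to one, $T_{n'}$ has an edge each side of which has at most $(\frac12+\delta)n'\leq(\frac12+2\delta)n$ vertices. Any subtree with $n$ vertices must then contain this edge and have at least $(\frac12-2\delta)n$ vertices on each side of it.

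By Lemma~\ref{lem:balanced}, the tree $T_n$ has such an edge with probability at most $C\sqrt\delta+o(1)$, where $C$ is an absolute constant. It remains to choose $\delta$ small in terms of $\veps$.
\end{proof}

\subsection{Largest components of the random graph}

We write $\beta(k)=e^{-k}k^{k-1}/k!$ for the Borel distribution. Recall that $\sum_{k\geq1}\beta(k)=1$ and, by Stirling's formula,
\begin{equation}\label{eq:borel}
\beta(k)=\frac{k^{-3/2}}{\sqrt{2\pi}}\Big(1-\frac1{12k}+O(k^{-2})\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gnm}]
Let $A$ be the event that the root lies in a copy of $K_7$. Its probability is monotone for $\preceq$. Fix $j\geq22$ and $\alpha\in(1-\frac1j,1-\frac1{j+1})$, and set
\[
M=\lfloor n^\alpha\rfloor,\qquad p=M\Big/\binom n2,\qquad\mu=\frac{(j+1)^{j-1}}{(j+1)!}\,n^{j+1}p^j,\qquad k=j-14.
\]
Then $\mu$ grows like a positive power of $n$, while $np\mu\to0$.

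Let $X$ be the number of subtrees with $j$ edges in $\cG(n-v,M-i)$, where $v$ and $i$ are bounded, so that $\E[X]\sim\mu$. In the binomial random graph of the same density, the expected number $\bar\Delta$ of ordered pairs of such trees sharing an edge, equal pairs included, is $O(\mu)$, since $np\to0$. In that model, Janson's inequality states that $\pr(X\leq\E[X]-t)\leq\exp(-t^2/(2\bar\Delta))$. Conditioning on the number of edges multiplies probabilities by at most $3\sqrt M$. (For both facts see~\cite[Chapters 1 and 2]{JLR00}.) Hence, for each $\eta>0$,
\begin{equation}\label{eq:tail}
\pr(X\leq(1-\eta)\mu)\text{ decays faster than any power of }n.
\end{equation}
As $\E[X]\sim\mu$, this also gives $X/\mu\to1$ in probability. By a first moment bound, with probability tending to one these $X$ trees are the only connected subgraphs with at least $j$ edges.

We split $\pr(A)$ according to the component $\Gamma$ of the root. A connected graph with $i$ edges that contains $K_7$ has at most $i-14$ vertices. If $\Gamma$ has more than $j$ edges, it contains such a graph with exactly $j+1$ edges. This case contributes $O(n^{k+1}p^{j+1})=o(n^kp^j/\mu)$.

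A given connected graph $\Gamma$ with $v$ vertices and $i\leq j$ edges is a component with probability $(1+o(1))p^i$, and the rest of the graph is then distributed as $\cG(n-v,M-i)$. If $i<j$, then $\Gamma$ can belong to $\cG^*(n,M)$ only when $X=0$, which is negligible by \eqref{eq:tail}. If $i=j$ and $\Gamma$ belongs to $\cG^*(n,M)$, then so do the $X$ trees, as separate components. By \eqref{eq:tail} and the two facts that follow it, a given vertex of $\Gamma$ is then the root with conditional probability $(1+o(1))/((j+1)\mu)$.

The graphs with $i=j$ and $v<k$ thus contribute $O(n^{k-1}p^j/\mu)$. Those with $v=k$ consist of one $K_7$ with trees attached. There are $\binom nk\binom k7\,7k^{k-8}$ of them, and each has seven vertices in its clique. Altogether
\[
\pr(A)\sim\binom nk\binom k7\,7k^{k-8}p^j\,\frac{7}{(j+1)\mu}\sim\rho_j\,n^{-15},
\]
where, by \eqref{eq:borel},
\[
\rho_j=\frac{49e^{-15}}{7!}\,\frac{\beta(k)}{\beta(k+15)}\prod_{i=0}^6\Big(1-\frac ik\Big)=\frac{49e^{-15}}{7!}\Big(1+\frac{45/2-21}{k}+O(k^{-2})\Big).
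\]
The sequence $\rho_j$ approaches its limit from above, so there are $j<j'$ with $\rho_j>\rho_{j'}$. For large $n$, the value of $M$ attached to $j$ is smaller than that attached to $j'$. Hence $\pr(A)$ is not a nondecreasing function of $M$.

If a single maximal component is chosen uniformly, the factor $1/((j+1)\mu)$ becomes $1/(k\mu)$. This multiplies $\rho_j$ by $1+15/k$, and the conclusion is the same.
\end{proof}

\section{Towards the nearest-neighbour lattices}\label{sec:towards}

The question of Lyons, Peled and Schramm has a negative answer, but it can still be asked for individual graphs. We close with two comments on $\Z^d$.

\paragraph{A condition on exponents.}
Apart from the translation structure and the volume growth of the lattice, Section~\ref{sec:nine} uses only \eqref{eq:HS} and \eqref{eq:LS}. Theorem~\ref{thm:nine} therefore extends to the nearest-neighbour lattice $\Z^9$ as soon as these two estimates, which are expected there, are proved. More generally, suppose that on $\Z^d$ they hold with $n^{1-\theta}$ in place of $n^{-3/2}$, where $2<\theta<3$, and with an exponent $\nu>0$ in place of $1/4$. Taking $s=R^{1/\nu-\eta}$ with $\eta$ small, the same proof shows that domination fails for infinitely many $n$ whenever
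\[
d(3-\theta)<1+\frac1\nu.
\]

\paragraph{Other dimensions.}
For the mean-field values $\theta=5/2$ and $\nu=1/4$, this condition reads $d<10$. Our argument thus says nothing about very high dimensions. Nor does it apply to the plane, where $\theta=1$ is predicted. We do not know whether uniform lattice trees can be grown in either case.

\appendix

\section{Cutting a tree into small pieces}

The following decomposition is of a standard type; compare Frederickson's clustering of trees~\cite{Fre85}.

\begin{lem}\label{lem:cut}
Let $T$ be a finite tree and let $s\geq1$. There is a nonempty set $X$ of at most $2|T|/s+2$ vertices such that every component of $T-X$ has fewer than $s$ vertices and is joined to $X$ by one or two edges.
\end{lem}

\begin{proof}
Root $T$ anywhere. As long as at least $s$ vertices remain, take a deepest vertex that has at least $s$ remaining descendants, itself included. Mark it and delete these descendants. At most $|T|/s$ vertices are marked, and removing them from $T$ leaves components with fewer than $s$ vertices.

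Mark the root as well, and let $X$ consist of the marked vertices and the most recent common ancestors of all pairs of them. The set $X$ is closed under taking most recent common ancestors. Its unmarked elements are branch points of the tree spanned by the marked vertices, so they are fewer than the marked ones. Hence $|X|\leq2(|T|/s+1)$.

A component $U$ of $T-X$ is joined by one edge to the parent of its top vertex. If two distinct vertices of $X$ had their parents in $U$, their most recent common ancestor would lie in $U$, which is impossible. So at most one other edge joins $U$ to $X$.
\end{proof}

\section{Two estimates for uniform labelled trees}

As above, $\cC_n$ is a uniform tree on $\{1,\dots,n\}$ and $\beta$ is the Borel distribution.

\begin{lem}\label{lem:pieces}
Let $1\leq j\leq3$, remove a uniform set of $j$ edges from $\cC_n$, and list the pieces in uniformly random order. The probability that exactly $b$ pieces have size at least $n/100$ is at most $Cn^{-(b-1)/2}$. For $j=1$ and fixed $y\in(0,\frac14]$, the size of the first piece lies in $[(\frac12-y)n,(\frac12+y)n]$ with probability at least $c(y)n^{-1/2}$, for large $n$.
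\end{lem}

\begin{proof}
A forest whose components have sizes $k_0,\dots,k_j$ extends to a spanning tree in $n^{j-1}\prod_ik_i$ ways. By Cayley's formula, the list of sizes equals $(k_0,\dots,k_j)$ with probability
\[
\frac{n!\,n^{j-1}}{(j+1)!\,n^{n-2}\binom{n-1}j}\prod_{i=0}^j\frac{k_i^{k_i-1}}{k_i!},
\]
which is within constant factors of $n^{3/2}\prod_i\beta(k_i)$. Together with \eqref{eq:borel}, this gives the second claim. For the first, note that $b\geq1$. The $b$ large pieces contribute a factor $O(n^{-3b/2})$, and their sizes can be chosen in at most $n^{b-1}$ ways once the other sizes are fixed. Summing $\beta$ over each of the other sizes gives at most one. The total is $O(n^{3/2-3b/2+b-1})$.
\end{proof}

\begin{lem}\label{lem:balanced}
There is an absolute constant $C$ such that, for $n\geq4$ and $0<\kappa<\frac12$, the probability that $\cC_n$ has an edge with at least $(\frac12-\kappa)n$ vertices on each side is at most $C\sqrt{\kappa+1/n}$.
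\end{lem}

\begin{proof}
Suppose that there is such an edge. Let $v$ be a centroid, that is, a vertex whose removal leaves components of size at most $n/2$, and let $b\geq2$ be its degree. One side of the edge lies within a component of $\cC_n-v$. So the largest component has size $k_1\in[(\frac12-\kappa)n,\frac n2]$, and the second largest has size $k_2\geq n/(4b)$.

A given vertex has degree $b$ and component sizes $(k_1,\dots,k_b)$, listed in uniformly random order, with probability
\[
\frac{(n-1)!}{b!\,n^{n-2}}\prod_{i=1}^b\frac{k_i^{k_i-1}}{k_i!}\leq\frac{Cn^{3/2}}{b!}\prod_{i=1}^b\beta(k_i).
\]
At the cost of a factor $b^2$, we may assume that the two largest components come first, in decreasing order. Then $\beta(k_1)\beta(k_2)\leq C(b/n)^3$. Fix $k_3,\dots,k_b$, with sum $u$. Since $(n-1-u)/2\leq k_1\leq n/2$, there are at most $\min(u,\kappa n)+2$ choices for $(k_1,k_2)$. By \eqref{eq:borel},
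\[
\sum_{k_3,\dots,k_b}\big(\min(u,\kappa n)+2\big)\prod_{i=3}^b\beta(k_i)\leq2+b\sum_{k\geq1}\min(k,\kappa n)\beta(k)\leq Cb\sqrt{\kappa n+1}.
\]
Summing over the $n$ choices of $v$ and over $b$, we bound the probability by
\[
Cn^{5/2-3}\sqrt{\kappa n+1}\,\sum_{b\geq2}\frac{b^6}{b!}\leq C\sqrt{\kappa+1/n}.\qedhere
\]
\end{proof}

\end{document}
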